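\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\renewcommand{\v}{\textup{\textsf{v}}}
\newcommand{\e}{\textup{\textsf{e}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}
\newtheorem{claim}{Claim}[section]

\title{Rounding the Reed--Seymour bound for coloring graphs with no $K_t$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1998, Reed and Seymour proved that the fractional chromatic number of a graph $G$ is at most $2h(G)$, where $h(G)$ is the order of its largest complete minor. We show that their bound holds for the chromatic number itself, up to an error which is a power smaller than the number $n$ of vertices:
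$\chi(G)\le 2h(G)+O(n^{9/10}\log n)$.
In particular, graphs with no $K_t$ minor and at most $t^{11/10}$ vertices are $(2+o(1))t$-colorable. We deduce that in every graph with no $K_t$ minor, whatever its order, $2t$ colors suffice for all but an $O(1/\log t)$ fraction of the vertices.
\end{abstract}

\section{Introduction}

We consider finite graphs without loops or parallel edges. The \emph{Hadwiger number} $h(G)$ is the largest $t$ such that $G$ has a $K_t$ minor.

Hadwiger~\cite{Had43} conjectured in 1943 that $\chi(G)\le h(G)$ for every graph $G$. For more than thirty years the best bound for graphs with no $K_t$ minor was $O(t\sqrt{\log t})$, due to Kostochka~\cite{Kos82} and Thomason~\cite{Tho84}. Norin, Postle and Song~\cite{NPS23} lowered the exponent of the logarithm to any $\beta>1/4$. Delcourt and Postle~\cite{DP25} obtained $O(t\log\log t)$, and reduced the problem of proving a linear bound to graphs with $O(t\log^4t)$ vertices. After further progress by Liu and Luo~\cite{LL26} and Lin~\cite{Lin26}, Norin and Steiner~\cite{NS26} proved a linear bound. Postle and Wood~\cite{PW26} brought its constant down to $200$, and to $30$ in a revised version.

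On the other hand, Hadwiger's conjecture has been disproved by OpenAI~\cite{OAI26a}, and a refinement of the construction by Ryan (see~\cite{PW26}) gives graphs with $\chi(G)\ge(3/2-o(1))h(G)$. What remains of the conjecture for large $t$ is the following.

\begin{que}[\cite{PW26}]\label{q:constant}
What is the infimum of the constants $c$ such that $\chi(G)\le c\cdot h(G)$ for every graph $G$?
\end{que}

The benchmark for Question~\ref{q:constant} is a theorem on the fractional chromatic number $\chi_f$. As far as we know, its constant has never been improved.

\begin{thm}[\cite{RS98}]\label{t:RS}
Every graph $G$ satisfies $\chi_f(G)\le 2h(G)$.
\end{thm}

The linear bounds in~\cite{NS26,OAI26b,GX26,PW26} all start by converting Theorem~\ref{t:RS} into a proper coloring of a small graph, and each conversion loses a constant factor. Norin and Steiner~\cite{NS26} use $(4+\eps)t$ colors for graphs with no $K_t$ minor and at most $t(\log t)^{1/2-\eps}$ vertices. OpenAI~\cite{OAI26b} uses $O(t)$ colors for at most $t^{11/10}$ vertices, and the first version of~\cite{PW26} uses $\lceil 18.627t\rceil$ colors for at most $t^{6/5}$ vertices. (The last two results also hold for list coloring.) Our main result is that no constant factor needs to be lost.

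\begin{thm}\label{t:main}
Every graph $G$ with $n$ vertices satisfies
$$\chi(G)\le 2h(G)+O(n^{9/10}\log n).$$
\end{thm}

Duchet and Meyniel~\cite{DM82} showed that a graph $G$ with no $K_t$ minor has at most $2t\alpha(G)$ vertices. Theorem~\ref{t:main} therefore has the following consequence.

\begin{cor}\label{c:small}
Let $G$ be a graph with no $K_t$ minor. If $G$ has at most $t^{11/10}$ vertices, or if $\alpha(G)\le t^{1/10}$, then $\chi(G)\le 2t+O(t^{99/100}\log t)$.
\end{cor}

The counterexamples mentioned above have independence number two. So on a class which contains them, and contains the small graphs of~\cite{DP25}, the asymptotic constant lies between $3/2$ and $2$.

Our second result has no restriction on the order. Woodall~\cite{Woo87} proved that $t-1$ colors suffice for half of the vertices of a graph with no $K_t$ minor. Applying this twice colors three quarters of the vertices. We show that $2t$ colors in fact suffice for almost all of them.

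\begin{thm}\label{t:almost}
Every graph with $n$ vertices and no $K_t$ minor has a $2t$-colorable induced subgraph with at least $\left(1-O(1/\log t)\right)n$ vertices.
\end{thm}

We do not prove that every graph with no $K_t$ minor is $(2+o(1))t$-colorable. For graphs of large order and large independence number, the exceptional vertices in Theorem~\ref{t:almost} remain an obstacle.

In Section~\ref{s:outline} we reduce Theorem~\ref{t:main} to two statements:
\begin{itemize}
\item Theorem~\ref{t:count}, which says that a random process that decides membership in a set in small, well scattered blocks has nearly as many outputs as possible, and
\item Theorem~\ref{t:process}, which turns the argument of Reed and Seymour into such a process, with every output colorable using about $h(G)$ colors.
\end{itemize}
They are proved in Sections~\ref{s:count} and~\ref{s:process}, respectively. Section~\ref{s:almost} contains the proof of Theorem~\ref{t:almost}, and Section~\ref{s:remarks} discusses open problems.

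\subsubsection*{Notation}

We write $\v(G)$, $\e(G)$ and $\alpha(G)$ for the number of vertices, the number of edges and the independence number of $G$. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $X$ is \emph{connected} if it is non-empty and $G[X]$ is connected. Disjoint sets are \emph{adjacent} if an edge joins them. Thus $h(G)$ is the maximum number of disjoint, pairwise adjacent, connected sets. A graph is \emph{$d$-degenerate} if each of its non-null subgraphs has a vertex of degree at most $d$. Logarithms are natural, $x^+=\max\{x,0\}$, and all implied constants are absolute.

\section{Outline of the proof}\label{s:outline}

\subsubsection*{Coloring a random half.}

The argument of~\cite{RS98} colors half of the weight of a vertex-weighted graph with $h(G)$ colors. To color the whole graph, we would like two such halves to be complementary. We prove more: a typical half satisfies Hadwiger's bound, up to a small error.

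\begin{thm}\label{t:half}
Let $G$ be a graph with $n$ vertices, and let $W$ be a uniformly random subset of $V(G)$. Then
$\E\,\chi(G[W])\le h(G)+O(n^{9/10}\log n)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $\chi(G)\le\chi(G[W])+\chi(G[V(G)\setminus W])$, and the two terms have the same distribution. Take expectations.
\end{proof}

The rounding in~\cite{NS26} applies a hypergraph matching theorem to a fractional coloring. It requires that no two vertices share a color too often, and enforcing this costs a factor of two. We need no such condition. Instead we count the sets that can be colored with about $h(G)$ colors, and show that there are so many that a typical set is close to one of them.

\subsubsection*{Marking processes.}

A \emph{marking process} on a finite set $V$ builds a random set $W\subseteq V$, its \emph{output}, in steps. Initially no element is marked. In each step the process picks one of finitely many options, with probabilities which may depend on everything that has happened so far. The option specifies a non-empty set $P$ of unmarked elements, called the \emph{block}, and a set $I\subseteq P$. A fair coin then decides whether $W\cap P=I$ or $W\cap P=P\setminus I$, and the elements of $P$ are marked. The process stops when all elements are marked. A \emph{history} is an initial sequence of options and coin tosses that has positive probability, and a \emph{run} is a complete history.

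If the blocks are the edges of a fixed perfect matching, then there are only $2^{|V|/2}$ outputs. The next definition excludes this behavior. For $T\subseteq V$ and a step with block $P$, let
$$q(T)=\E\left[\,2^{(|P\cap T|-1)^+}-1 \;\middle|\; \text{the history before the step}\,\right].$$
The process is \emph{$\eta$-scattered} if, whenever $T$ is a block in some run, the sum of $q(T)$ over the steps of any run is at most $\eta|T|$.

\begin{thm}\label{t:count}
An $\eta$-scattered marking process on $V$ has at least $(2e^{-\eta})^{|V|}$ possible outputs.
\end{thm}

\begin{thm}\label{t:process}
Let $n$ be sufficiently large, and let $K=n^{1/10}$. Let $G$ be a non-null graph with $\v(G)\le n$ and $\alpha(G)\le K$. Then there is a $(72K^{-2}\log^2n)$-scattered marking process on $V(G)$ such that every output $W$ satisfies
$\chi(G[W])\le h(G)+8n/K$.
\end{thm}

\subsubsection*{From many sets to most sets.}

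We combine these theorems using concentration of measure.

\begin{lem}[\cite{McD89}]\label{l:McD}
Let $W$ be a uniformly random subset of a set of size $m\geq 1$. Let $f(W)$ be a real function which changes by at most $1$ when one element is added to or removed from $W$. Then $\Pr(f\le\E f-x)\le e^{-2x^2/m}$ for all $x\ge0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:half}]
We may assume that $n$ is large. Let $K=n^{1/10}$ and $\eta=72K^{-2}\log^2n$. Delete independent sets of size greater than $K$ for as long as possible. At most $n/K$ sets are deleted, and the remaining graph $G'$ has $\alpha(G')\le K$. We may assume that $m=\v(G')\ge1$.

Let $\mc F$ be the family of outputs of the process given by Theorem~\ref{t:process} for $G'$. Let $f(W)$ be the minimum size of the symmetric difference between $W\cap V(G')$ and a member of $\mc F$. By Theorem~\ref{t:count} and Lemma~\ref{l:McD},
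$$e^{-\eta m}\le\Pr(f=0)\le e^{-2(\E f)^2/m}.$$
Hence $\E f\le m\sqrt{\eta/2}\le 6n\log n/K$. Give a new color to each deleted independent set, and to each vertex of $W\cap V(G')$ outside the nearest member of $\mc F$. This shows that $\chi(G[W])\le h(G)+9n/K+f(W)$, and the theorem follows.
\end{proof}

\section{Counting the outputs}\label{s:count}

In this section we prove Theorem~\ref{t:count}. We compare the process with one that is given a set in advance and tries to output it. This resembles the comparison of planted and uniform models for random constraint satisfaction problems; see for example~\cite{AC08}.

\begin{proof}[Proof of Theorem~\ref{t:count}]
Let $b=2e^{-\eta}$ and $m=|V|$. Let $W$ be the output, and let $\mc F$ be the set of its possible values.

\begin{claim}\label{c:pattern}
Let $H$ be a history, let $T$ be a possible block of the next step, and let $T_0\subseteq T$. Then $\Pr(W\cap T=T_0\mid H)\le b^{-|T|}$.
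\end{claim}

\begin{proof}
Continue the process from $H$. At any time, let $T'$ be the set of marked elements of $T$, and let $Q$ be the sum of $q(T)$ over the steps taken since $H$. Define $M=2^{|T'|}e^{-Q}$ if $W\cap T'=T_0\cap T'$, and $M=0$ otherwise. Initially $M=1$.

Consider a step whose block meets $T$ in $j$ elements. If $j\ge1$, then at most one of the two results of the coin toss agrees with $T_0$ on these elements. So, given the option, the expected value of $M$ is multiplied by at most $2^{(j-1)^+}e^{-q(T)}$, and this is also true if $j=0$. The average of this factor over the options is $(1+q(T))e^{-q(T)}\le1$. Thus $M$ is a supermartingale. At the end $Q\le\eta|T|$, so $M\ge b^{|T|}$ whenever $W\cap T=T_0$. The claim follows.
\end{proof}

An \emph{outcome} $\omega$ of a step consists of the option and the coin toss. It determines a block $P_\omega$ and the value $W_\omega$ of $W\cap P_\omega$. It \emph{agrees} with a set $A\subseteq V$ if $A\cap P_\omega=W_\omega$. For a history $H$ which is not a run, define
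$$Z(H,A)=\sum_{\omega\text{ agrees with }A}\Pr(\omega\mid H)\,b^{|P_\omega|},$$
where $\omega$ ranges over outcomes of the next step. Claim~\ref{c:pattern} gives
\begin{equation}\label{e:Z}
\E[Z(H,W)\mid H]=\sum_\omega\Pr(\omega\mid H)\,b^{|P_\omega|}\,\Pr(W\cap P_\omega=W_\omega\mid H)\le1.
\end{equation}
For $1\le i\le m$, let $Z_i=Z(H_i,W)$, where $H_i$ is the history before step $i$. Set $Z_i=1$ if the run has fewer than $i$ steps. Each $Z_i$ is positive, since the actual outcome of step $i$ agrees with $W$. By~\eqref{e:Z} we have $\E\log Z_i\le\E Z_i-1\le0$. Jensen's inequality now gives
\begin{equation}\label{e:Jensen}
\E\left[\frac1{Z_1\cdots Z_m}\right]\ge\exp\left(-\sum_{i=1}^m\E\log Z_i\right)\ge1.
\end{equation}

Fix $A\in\mc F$, and consider a second process. After history $H$ it halts if $Z(H,A)=0$. Otherwise it selects each outcome $\omega$ that agrees with $A$ with probability $\Pr(\omega\mid H)b^{|P_\omega|}/Z(H,A)$. The blocks of a run partition $V$. So if $\rho$ is a run of the original process with output $A$, then the second process produces $\rho$ with probability
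$$\frac{\Pr(\rho)\,b^m}{Z_1(\rho)\cdots Z_m(\rho)}.$$
These probabilities sum to at most $1$ for each $A$. Summing over $A\in\mc F$ and using~\eqref{e:Jensen}, we obtain
$|\mc F|\ge b^m\,\E[1/(Z_1\cdots Z_m)]\ge b^m$.
\end{proof}

\section{Building the process}\label{s:process}

In this section we prove Theorem~\ref{t:process}. The first tool is the parity argument at the heart of~\cite{RS98}. We give a proof of the form that we need.

\begin{lem}\label{l:parity}
Let $H$ be a connected graph, and let $N_1,\dots,N_m$ be non-empty subsets of $V(H)$, where $m\ge0$. Then $H$ contains at least one of the following:
\begin{description}
\item[(i)] a connected set $P$ which meets every $N_i$ and induces a bipartite graph, or
\item[(ii)] an induced path $v_1v_2\dots v_{2k}$ which, for some $i\ne j$, meets $N_i$ precisely in $v_1$ and meets $N_j$ precisely in $v_{2k}$.
\end{description}
\end{lem}

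\begin{proof}
Let $S$ be a minimal connected set meeting every $N_i$. If (i) fails, then $H[S]$ has an induced odd cycle $O$. For $z\in V(O)$, let $S_z$ be the vertex set of the component of $H[S]-z$ that contains $O-z$, and let $B_z=S\setminus S_z$. Then $B_z$ is connected, and $z$ is its only vertex with a neighbor in $S_z$. For distinct $z,z'\in V(O)$, the connected set $B_z$ contains $z$ and avoids $z'$, so $B_z\subseteq S_{z'}$. Thus $B_z$ and $B_{z'}$ are disjoint, and the only possible edge between them is $zz'$.

By the minimality of $S$, for each $z$ there is an index $i(z)$ with $N_{i(z)}\cap S\subseteq B_z$. These indices are distinct. Let $Q_z$ be a shortest path in $H[B_z]$ from $z$ to $N_{i(z)}$. As $O$ is odd, it has an edge $zz'$ such that the lengths of $Q_z$ and $Q_{z'}$ have the same parity. These two paths and the edge $zz'$ form a path as in (ii).
\end{proof}

To scatter the blocks, we apply Lemma~\ref{l:parity} inside a small random sample. The next lemma provides the sample.

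\begin{lem}\label{l:sample}
Let $K\ge1$, and let $H$ be a non-null graph with $\v(H)\le n$ and minimum degree at least $n/K$. Suppose that every partition $(S,S')$ of $V(H)$ has at least $K^{-2}|S||S'|$ edges between its parts. Let $N_1,\dots,N_m\subseteq V(H)$, where $m\le n$, each have size at least $K^{-2}\v(H)$. Let $r=2\lceil K^3\log(4n)\rceil+1$, and choose $x_1,\dots,x_r\in V(H)$ independently and uniformly. Then, with probability at least $1/2$, some connected subset of $\{x_1,\dots,x_r\}$ meets every $N_i$.
\end{lem}

\begin{proof}
Let $j=(r-1)/2$. Start with $B=\{x_1\}$. For $i=2,\dots,j+1$ in turn, add $x_i$ to $B$ if it lies in $S=B\cup N(B)$. The set $B$ stays connected, and $|S|\ge n/K\ge\v(H)/K$ throughout. Let $u=\v(H)-|S|$. In each round the expected decrease of $u$ is the number of edges leaving $S$ divided by $\v(H)$, which is at least
$K^{-2}|S|u/\v(H)\ge K^{-3}u$.
So after $j$ rounds $\E u\le n(1-K^{-3})^j\le1/4$. Hence $B\cup N(B)=V(H)$ with probability at least $3/4$, and then $B$ remains connected when the last $j$ sampled vertices are added to it. The probability that these vertices miss some $N_i$ is at most $n(1-K^{-2})^j\le1/4$.
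\end{proof}

We ensure the hypotheses of Lemma~\ref{l:sample} by ignoring some adjacencies. Their cost is controlled as follows.

\begin{lem}\label{l:few}
If a graph $F$ is the union of a $d$-degenerate graph and a graph $F'$ with at most $M$ edges, then $\chi(F)\le d+1+3\sqrt M$.
\end{lem}

\begin{proof}
At most $2\sqrt M$ vertices have degree greater than $\sqrt M$ in $F'$. Give each its own color. The rest of $F$ is $\lfloor d+\sqrt M\rfloor$-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:process}]
Let $h=h(G)$, and let $r$ be as in Lemma~\ref{l:sample}. As $n$ is large, $r\le3K^3\log n$. In addition to $W$, the process maintains the following.
\begin{itemize}
\item A partition of the marked vertices into a set $L$ and connected sets which, following~\cite{RS98}, we call \emph{eggs}. For every egg $X$, the set $X\cap W$ is independent. An egg keeps its identity when it grows.
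\item A partition of the unmarked vertices into non-empty \emph{cells}.
\item For each cell $C$, a collection of pairwise adjacent eggs, said to be \emph{active in $C$}.
\end{itemize}
Initially $L$ is empty, there are no eggs, and $V(G)$ is the only cell. Before each step we apply the next two operations until neither is possible. Here and below, unspecified choices are made by a fixed rule.
\begin{description}
\item[Split.] If a cell $C$ has a partition $(C_1,C_2)$ with fewer than $K^{-2}|C_1||C_2|$ edges between the parts, replace $C$ by $C_1$ and $C_2$. Both inherit the eggs active in $C$. Call the edges between $C_1$ and $C_2$ \emph{cut edges}.
\item[Drop.] If an egg $X$ is active in $C$ and $|N(X)\cap C|<K^{-2}|C|$, make $X$ inactive in $C$. For each $v\in N(X)\cap C$, call $(X,v)$ a \emph{dropped pair}.
\end{description}

To perform a step, select a cell $C$. If some $v\in C$ has fewer than $n/K$ neighbors in $C$, then the block is $\{v\}$. We add $v$ to $L$, and the coin decides whether $v\in W$.

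Otherwise we perform a \emph{sampling step}. Let $X_1,\dots,X_m$ be the eggs active in $C$. Lemma~\ref{l:sample} applies to $G[C]$ and the sets $N(X_i)\cap C$. Choose $x_1,\dots,x_r$ as in that lemma, conditioned on its conclusion. Let $B\subseteq\{x_1,\dots,x_r\}$ be a connected set meeting every $N(X_i)$, and apply Lemma~\ref{l:parity} to $G[B]$ and the sets $N(X_i)\cap B$.
\begin{description}
\item[(i)] If it gives a set $P$, then $P$ is the block, and the coin decides which side of the bipartition of $G[P]$ is added to $W$. (If $|P|=1$, one side is empty.) We make $P$ a new egg, active in $C$. It is adjacent to each of $X_1,\dots,X_m$.
\item[(ii)] If it gives a path $v_1\dots v_{2k}$ and indices $i,j$, then the block is $P=\{v_1,\dots,v_{2k}\}$. On heads, we add $P$ to $X_i$ and add $v_2,v_4,\dots,v_{2k}$ to $W$. On tails, we add $P$ to $X_j$ and add $v_1,v_3,\dots,v_{2k-1}$ to $W$. Either way the enlarged egg is connected. The vertices added to $W$ are independent and have no neighbors in the old part of that egg.
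\end{description}
After every step the block is removed from $C$. This defines a marking process which maintains the listed properties. Case (ii) is the step of~\cite{RS98} in which an egg absorbs a path, with a coin toss in place of a comparison of weights.

\begin{claim}\label{c:color}
Every output $W$ satisfies $\chi(G[W])\le h+8n/K$.
\end{claim}

\begin{proof}
Each pair of vertices is separated by at most one split, so there are at most $n^2/(2K^2)$ cut edges. An egg becomes active in a cell only when the egg is created, or by inheritance. Therefore the cells from which a given egg is dropped are pairwise disjoint, and the egg lies in at most $n/K^2$ dropped pairs. So there are at most $n^2/K^2$ dropped pairs in total.

Call two eggs \emph{related} if at some time they are active in the same cell. If $X$ is related to a younger egg $Y$, then $X$ was active in the cell where $Y$ was created, at the time of its creation. The eggs active there, together with $Y$, are pairwise adjacent. So each egg is related to at most $h-1$ older eggs, and the graph of related pairs is $(h-1)$-degenerate.

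Suppose that $X$ and $Y$ are unrelated eggs which are adjacent at the end of the run. Let $uv$ be an edge with $u\in X$ and $v\in Y$, where by symmetry $u$ was marked before $v$. If $uv$ is not a cut edge, then $u$ and $v$ were in the same cell when $u$ was marked. Just after that step, $v\in N(X)$ and $X$ was active in the cell containing $v$. Had it remained so until $v$ was marked, $X$ and $Y$ would be related. Hence $(X,v)$ is a dropped pair. It follows that at most $3n^2/(2K^2)$ pairs of eggs are adjacent but unrelated.

By Lemma~\ref{l:few}, we can color the eggs with at most $h+4n/K$ colors so that adjacent eggs get different colors. As $X\cap W$ is independent for every egg $X$, this gives a proper coloring of $G[W\setminus L]$.

Finally, each $v\in L$ is joined by fewer than $n/K$ non-cut edges to vertices marked after it. Lemma~\ref{l:few} thus gives $\chi(G[L])\le n/K+1+3n/(\sqrt2K)\le4n/K$.
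\end{proof}

\begin{claim}\label{c:scatter}
The process is $(72K^{-2}\log^2n)$-scattered.
\end{claim}

\begin{proof}
Let $T$ be a block in some run. Then $G[T]$ is bipartite, so $|T|\le2\alpha(G)\le2K$. Only sampling steps can have $q(T)>0$. Consider one, in a cell $C$. Let $a=|T\cap C|$ and $p=r/|C|$. Note that $|C|>n/K$, and so $(1+p)^a\le\exp(2K^2r/n)\le2$.

Before conditioning, a given set of $i$ vertices of $C$ is contained in the sample with probability at most $p^i$. Conditioning at most doubles this probability. The block lies in the sample, and $2^{(j-1)^+}-1\le\sum_{i\ge2}\binom ji$ for all integers $j\ge0$. Hence
$$q(T)\le2\sum_{i\ge2}\binom aip^i\le2\binom a2p^2(1+p)^a\le4\binom a2\frac{r^2}{|C|^2}.$$
Charge $4r^2/|C|^2$ to each pair of vertices of $T\cap C$. During a run, the cells in which a given pair is charged have distinct sizes, all greater than $n/K$. So the pair receives a total charge of at most $8r^2K/n$. The sum of $q(T)$ over the run is therefore at most
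$$\binom{|T|}2\frac{8r^2K}{n}\le\frac{8r^2K^2}{n}|T|\le\frac{72K^8\log^2n}{K^{10}}|T|. \qedhere$$
\end{proof}

Claims~\ref{c:color} and~\ref{c:scatter} prove the theorem.
\end{proof}

\section{An application to graphs of arbitrary order}\label{s:almost}

We prove Theorem~\ref{t:almost} by cutting the graph into parts to which Corollary~\ref{c:small} applies. We use two classical results.

\begin{thm}[\cite{AST90}]\label{t:AST}
If $G$ has $m$ vertices and no $K_t$ minor, then there is a set of at most $t^{3/2}\sqrt m$ vertices whose deletion leaves no component with more than $2m/3$ vertices.
\end{thm}

\begin{thm}[\cite{Kos82}, as stated in~\cite{NPS23}]\label{t:density}
For $t\ge2$, every non-null graph $G$ with $\e(G)\ge3.2t\sqrt{\log t}\cdot\v(G)$ has a $K_t$ minor.
\end{thm}

The next lemma is a weak relative of results of Krivelevich and Nenadov~\cite{KN21} on minors in graphs without sparse cuts. We include a proof because our ratio of expansion to degree is not constant.

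\begin{lem}\label{l:expander}
Let $t$ be sufficiently large, and let $\Delta=t\log^2t$ and $\lambda=t/\log^2t$. Let $G$ be a graph with $m$ vertices and maximum degree at most $\Delta$, where $t^{11/10}\le m\le t^4$. Suppose that at least $\lambda|S|$ edges leave $S$, for every $S\subseteq V(G)$ with $|S|\le m/2$. Then $G$ has a $K_t$ minor.
\end{lem}

\begin{proof}
Let $\phi=\lambda/\Delta=\log^{-4}t$, let $\theta=\log^{-13}t$, and let $\theta'=3\theta/\phi$. Note that $\sqrt{\theta'}=o(\phi)$, and that $|N(S)|\ge\phi|S|$ whenever $|S|\le m/2$.

\begin{claim}\label{c:core}
For every $U\subseteq V(G)$ with $|U|\le\theta m$, there is a set $Q\subseteq V(G)\setminus U$ with $|Q|\ge(1-\theta')m$ such that any two vertices of $Q$ are joined in $G[Q]$ by a path with at most $\log^6t$ vertices.
\end{claim}

\begin{proof}
Choose $B\subseteq V(G)\setminus U$ maximal such that $|B|\le m/2$ and $|N(B)\setminus U|\le\phi|B|/2$. Expansion gives $|B|\le2|U|/\phi$. So $Q=V(G)\setminus(U\cup B)$ has the required size.

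Let $S\subseteq Q$ be non-empty with $|S|\le m/2$. Then $|N(S)\cap Q|\ge\phi|S|/2$. Indeed, if $|S\cup B|\le m/2$, this follows from the maximality of $B$. Otherwise $|S|\ge m/4$, and $|N(S)\cap Q|\ge\phi|S|-\theta'm\ge\phi|S|/2$. Thus every ball in $G[Q]$ has more than $m/2$ vertices once its radius reaches $O(\phi^{-1}\log m)=O(\log^5t)$, and any two such balls meet.
\end{proof}

Let $\ell=\lceil\log^{22}t\rceil$ and $a=\lfloor\theta m/(\ell\log^6t)\rfloor$. Choose vertices $x_{ij}$, for $1\le i\le a$ and $1\le j\le\ell$, independently and uniformly. We define disjoint sets $B_1,\dots,B_a$ in turn, each of size at most $\ell\log^6t$. Apply Claim~\ref{c:core} to $U=B_1\cup\dots\cup B_{i-1}$ to obtain a set $Q_i$, which depends only on the vertices chosen with first index less than $i$. Call $x_{ij}$ \emph{kept} if it lies in $Q_i$. Let $B_i$ be a connected subset of $Q_i$ formed by joining the kept vertices among $x_{i1},\dots,x_{i\ell}$ with short paths. If there are none, let $B_i=\emptyset$.

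A \emph{contact} is a quadruple $(i,j,i',j')$ with $i<i'$ such that $x_{ij}x_{i'j'}\in E(G)$. Let $M=a^2\ell^2\Delta/m$. The minimum degree of $G$ is at least $\lambda$, so the expected number of contacts is at least $\binom a2\ell^2\lambda/m\ge\phi M/3$. We bound three losses.

First, $x_{i'j'}$ is independent of $x_{ij}$ and $Q_i$. So the expected number of contacts in which $x_{ij}$ is not kept is at most $\theta'M$.

Second, fix $(i',j')$. For $y\in V(G)$, let $g(y)$ count the pairs $(i,j)$ with $i<i'$ and $x_{ij}$ adjacent to $y$. This is a binomial variable with mean at most $\mu=a\ell\Delta/m$. Since $\mu\ge1$, we have $\E\,g(y)^2\le2\mu^2$. The vertex $x_{i'j'}$ is independent of $g$ and $Q_{i'}$, and by the Cauchy--Schwarz inequality
$$\E\Big[\frac1m\sum_{y\notin Q_{i'}}g(y)\Big]\le\sqrt{2\theta'}\,\mu.$$
So the expected number of contacts in which $x_{i'j'}$ is not kept is at most $a\ell\sqrt{2\theta'}\mu=\sqrt{2\theta'}M$.

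Third, the expected number of pairs of distinct contacts with the same $(i,i')$ is at most $a^2\ell^4(\Delta/m)^2=M\ell^2\Delta/m$.

Each loss is $o(\phi M)$. Therefore, for some choice of the vertices, the number of adjacent pairs among $B_1,\dots,B_a$ is at least
$$\frac{\phi M}4=a\cdot\frac{a\ell^2\lambda}{4m}\ge a\cdot\frac{\theta\ell\lambda}{8\log^6t}\ge a\cdot\frac{t\log t}8.$$
Contract the non-empty sets $B_i$, delete all other vertices, and apply Theorem~\ref{t:density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:almost}]
Let $G$ have $n$ vertices and no $K_t$ minor. We may assume that $t$ is large. Let $\Delta$ and $\lambda$ be as in Lemma~\ref{l:expander}. By Theorem~\ref{t:density}, there are $O(n/\log t)$ vertices of degree greater than $\Delta$. Delete them.

Next, while some component has $m>t^4$ vertices, delete from it a set given by Theorem~\ref{t:AST}, and charge $t^{3/2}/\sqrt m$ to each vertex of the component. The successive charges to a vertex grow geometrically, and each is at most $t^{-1/2}$. So $O(n/\sqrt t)$ vertices are deleted in this way.

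Partition the remaining vertices into their components. While some part has $m>t^{11/10}$ vertices, Lemma~\ref{l:expander} gives a subset $S$ of it with $|S|\le m/2$ and fewer than $\lambda|S|$ edges to the rest of the part. Split the part accordingly, and charge $\lambda$ to each vertex of $S$. A vertex is charged at most $\log_2(t^4)$ times. So in the end there are $O(tn/\log t)$ edges between different parts.

By Corollary~\ref{c:small}, there is an integer $k\ge2t$ with $k=2t+O(t^{99/100}\log t)$ such that every part is $k$-colorable. Color the parts, permuting the $k$ colors independently and uniformly in each. An edge between different parts is monochromatic with probability $1/k$. So for some choice of permutations there are $O(n/\log t)$ monochromatic edges. Delete one end of each of them. Finally, delete the $k-2t$ smallest color classes, which together have at most $(k-2t)n/k=O(n/\log t)$ vertices.
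\end{proof}

\section{Concluding remarks}\label{s:remarks}

\subsubsection*{Large graphs.}

Corollary~\ref{c:small} and Theorem~\ref{t:almost} suggest the following.

\begin{conj}\label{c:all}
Every graph with no $K_t$ minor is $(2+o(1))t$-colorable.
\end{conj}

Our argument bounds the number of vertices left uncolored, and in a very large graph this says nothing about their chromatic number. The reduction to small graphs in~\cite{DP25} loses a constant factor. By Corollary~\ref{c:small}, a reduction to graphs with at most $t^{11/10}$ vertices that loses only $o(t)$ colors would prove Conjecture~\ref{c:all}.

\subsubsection*{List coloring.}

Steiner~\cite{Ste22} constructed graphs with no $K_t$ minor and list chromatic number at least $(2-o(1))t$. So the list version of Conjecture~\ref{c:all} would be best possible. Our proof does not extend to lists, even for small graphs, because all vertices of $W$ in an egg receive the same color.

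\begin{que}
Does every graph $G$ with $n$ vertices have list chromatic number at most $2h(G)+o(n)$?
\end{que}

\begin{thebibliography}{OAI26b}

\bibitem[AC08]{AC08} D.~Achlioptas and A.~Coja-Oghlan. Algorithmic barriers from phase transitions. In \emph{Proc.\ 49th IEEE Symposium on Foundations of Computer Science}, 793--802, 2008.

\bibitem[AST90]{AST90} N.~Alon, P.~Seymour and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.}, 3:801--808, 1990.

\bibitem[DM82]{DM82} P.~Duchet and H.~Meyniel. On Hadwiger's number and the stability number. \emph{Ann. Discrete Math.}, 13:71--73, 1982.

\bibitem[DP25]{DP25} M.~Delcourt and L.~Postle. Reducing linear Hadwiger's conjecture to coloring small graphs. \emph{J. Amer. Math. Soc.}, 38:481--507, 2025.

\bibitem[GX26]{GX26} Y.~Gu and R.~Xu. A shorter proof of the linear list Hadwiger conjecture. arXiv:2610.01946, 2026.

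\bibitem[Had43]{Had43} H.~Hadwiger. \"Uber eine Klassifikation der Streckenkomplexe. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich}, 88:133--142, 1943.

\bibitem[KN21]{KN21} M.~Krivelevich and R.~Nenadov. Complete minors in graphs without sparse cuts. \emph{Int. Math. Res. Not.}, 2021(12):8996--9015, 2021.

\bibitem[Kos82]{Kos82} A.~V. Kostochka. The minimum Hadwiger number for graphs with a given mean degree of vertices. \emph{Metody Diskret. Analiz.}, 38:37--58, 1982.

\bibitem[Lin26]{Lin26} X.~Lin. Coloring small $K_t$-minor-free graphs. arXiv:2609.08713, 2026.

\bibitem[LL26]{LL26} C.-H. Liu and J.~Luo. Beyond halfway to Hadwiger's conjecture. arXiv:2609.06867, 2026.

\bibitem[McD89]{McD89} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser.\ 141, 148--188, 1989.

\bibitem[NPS23]{NPS23} S.~Norin, L.~Postle and Z.-X. Song. Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor. \emph{Adv. Math.}, 422:109020, 2023.

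\bibitem[NS26]{NS26} S.~Norin and R.~Steiner. A proof of the linear Hadwiger conjecture. arXiv:2610.05291, 2026.

\bibitem[OAI26a]{OAI26a} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem[OAI26b]{OAI26b} OpenAI. A linear list-coloring bound in terms of the Hadwiger number. Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem[PW26]{PW26} L.~Postle and D.~R. Wood. Every $K_{t+1}$-minor-free graph is $30t$-colourable. arXiv:2612.07294, 2026. The version of December 7 has $200t$ in the title.

\bibitem[RS98]{RS98} B.~Reed and P.~Seymour. Fractional colouring and Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B}, 74:147--152, 1998.

\bibitem[Ste22]{Ste22} R.~Steiner. Improved lower bound for the list chromatic number of graphs with no $K_t$ minor. \emph{Combin. Probab. Comput.}, 31:1070--1075, 2022.

\bibitem[Tho84]{Tho84} A.~Thomason. An extremal function for contractions of graphs. \emph{Math. Proc. Cambridge Philos. Soc.}, 95:261--265, 1984.

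\bibitem[Woo87]{Woo87} D.~R. Woodall. Subcontraction-equivalence and Hadwiger's conjecture. \emph{J. Graph Theory}, 11:197--204, 1987.

\end{thebibliography}

\end{document}
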